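\documentclass[a4paper, reqno]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\uC}{\underline{\mathcal{C}}}
\newcommand{\oC}{\overline{\mathcal{C}}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\us}{\underline{\mathfrak{s}}}
\newcommand{\os}{\overline{\mathfrak{s}}}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
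\newcommand{\dash}[1]{\stackrel{#1}{\dashrightarrow}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}

\title[Exactness of the Auslander-Reiten translation]{Exactness of the Auslander-Reiten translation without finiteness conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{16G70, 18G80, 18E10.}
\keywords{Auslander-Reiten-Serre duality, extriangulated category, stable category, exact functor.}

\begin{document}

\begin{abstract}
Let $(\tau,\eta)$ be an Auslander-Reiten-Serre (ARS) duality on an extriangulated category over a commutative ring. We prove that the stable and costable categories carry canonical extriangulated structures and that $\tau$ is an exact equivalence between them. No further hypothesis is needed. He and Pan obtained this for Ext-finite, weakly idempotent complete categories with enough projectives and injectives, both functorially finite. For an arbitrary right ARS duality we show that $\tau$ still takes exangles to exangles. In that case, however, the costable category may have no extriangulated structure making $\tau$ exact, even for an Ext-finite exact category with enough projectives.
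\end{abstract}

\maketitle

\section{Introduction}

A theorem of Bondal and Kapranov \cite{BK}, reproved by Van den Bergh \cite[Theorem A.4.4]{Bo}, says that the Serre functor of a triangulated category is exact. Iyama, Nakaoka and Palu \cite{INP} placed Serre duality and the Auslander-Reiten formula in the common setting of extriangulated categories \cite{NP}. Let $R$ be a commutative ring, let $J$ be an injective cogenerator of ${\rm Mod}\,R$, and put $\bD=\Hom_R(-,J)$. Let $(\cC,\bE,\fs)$ be an $R$-linear extriangulated category. Write $\cP$ and $\cI$ for the ideals of morphisms $f$ with $\bE(f,-)=0$ and $\bE(-,f)=0$ respectively. A right Auslander-Reiten-Serre (ARS) duality consists of a functor $\tau$ from $\uC=\cC/\cP$ to $\oC=\cC/\cI$ and a binatural isomorphism $\eta_{A,B}:\uC(A,B)\simeq\bD\bE(B,\tau A)$. It is an ARS duality when $\tau$ is an equivalence.

He and Pan \cite[Theorem 4.2]{HP} recently proved that $\tau$ is exact for suitable relative structures on $\uC$ and $\oC$. They assume that $R$ is artin, that $\cC$ is Ext-finite and weakly idempotent complete, that $\cC$ has enough projectives and enough injectives, and that both subcategories are functorially finite. To our knowledge this is the most general result of its kind. Its hypotheses exclude coherent sheaves on a projective curve, as well as many relative theories of module categories.

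We show that for an ARS duality all of these hypotheses can be dropped. Let $\bE^{\cP}$ consist of the extensions whose pushouts along morphisms in $\cP$ split, and let $\bE_{\cI}$ consist of those whose pullbacks along morphisms in $\cI$ split. These are the largest subfunctors of $\bE$ that descend to $\uC$ and $\oC$. Denote by $\us$ and $\os$ the realizations induced by $\fs$.

\begin{thm}(Theorem \ref{thm equivalence})
Let $(\tau,\eta)$ be an ARS duality on $(\cC,\bE,\fs)$. Then $(\uC,\bE^{\cP},\us)$ and $(\oC,\bE_{\cI},\os)$ are extriangulated categories, and there is a canonical exact equivalence
\[(\tau,\phi):(\uC,\bE^{\cP},\us)\rightarrow(\oC,\bE_{\cI},\os).\]
\end{thm}

We deduce this from a one-sided statement, which contains the theorem of He and Pan.

\begin{thm}(Proposition \ref{prop phi}, Theorem \ref{thm right})\label{intro right}
Let $(\tau,\eta)$ be a right ARS duality on $(\cC,\bE,\fs)$.
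\begin{enumerate}
\item The triple $(\uC,\bE^{\cP},\us)$ is an extriangulated category.
\item There is a natural monomorphism $\phi:\bE^{\cP}(C,A)\rightarrow\bE_{\cI}(\tau C,\tau A)$ such that $\tau$ takes $\us(\delta)$ to $\os(\phi(\delta))$ for every $\delta$. It is an isomorphism if $\cC$ is Ext-finite or $\tau$ is dense.
\item If $\tau$ is dense, or $\cC$ has enough injectives, or the morphism modules of $\oC$ are artinian, then $(\oC,\bE_{\cI},\os)$ is extriangulated and $(\tau,\phi)$ is a fully faithful exact functor.
\end{enumerate}
\end{thm}

The dual of Proposition \ref{prop criterion} says precisely when $(\oC,\bE_{\cI},\os)$ is extriangulated. One might expect this to follow from the right ARS duality alone. It does not, and no other choice of structure on $\oC$ helps.

\begin{thm}(Theorem \ref{thm counter})
Over any field there is an idempotent complete Ext-finite exact category $\cC$, with enough projectives and a right ARS duality, such that no extriangulated structure on $\oC$ makes $\tau$ an exact functor on $(\uC,\bE^{\cP},\us)$.
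\end{thm}

The proof of exactness keeps Van den Bergh's device of extending a linear form, which is also used in \cite{HP}. Two new difficulties arise. First, $\cP$ need not be generated by objects, so the quotient theorems \cite[Proposition 3.30]{NP} and \cite[Theorem A]{FGPPP} do not apply. We show instead that the duality itself supplies the lifting properties needed to pass to the quotient. Second, without Ext-finiteness $\bE(\tau C,\tau A)$ can be smaller than its double dual, so $\phi$ cannot be defined by dualizing twice. We prove that the relevant submodule is automatically reflexive. Auslander-Reiten formulas for abelian categories without enough projectives have been studied in \cite{LZ,Kr,MT}; our subject is the exactness of the translation.

As applications, the results of \cite{HP} on almost split extensions and on Hubery's invariance formula \cite{H} extend to all right ARS dualities. Moreover, for every artin algebra $\Lambda$, the translation induces an exact auto-equivalence of the quotient of ${\rm mod}\,\Lambda$ by the $\tau$-orbits of the projective and injective modules (Corollary \ref{cor artin}).

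Section 2 fixes notation and collects preliminary facts. Section 3 constructs the extriangulated structures on the stable categories, and Section 4 proves the exactness of $\tau$. Section 5 contains the applications, two examples and the counterexample.

\section{Preliminaries}

Throughout, $R$ is a commutative ring, $J$ is an injective cogenerator of ${\rm Mod}\,R$, and $\bD=\Hom_R(-,J)$. Elements of $\bD M$ are called \emph{functionals} on $M$. Functionals extend from submodules and separate points. All categories and functors are $R$-linear, and $(\cC,\bE,\fs)$ is an extriangulated category in the sense of \cite[Definition 2.12]{NP}.

\subsection{Extriangulated categories}

For $\delta\in\bE(C,A)$, $a:A\to A'$ and $c:C'\to C$, we write $a\delta c$ for $\bE(c,a)(\delta)$. If $\fs(\delta)=[A\xrightarrow{x}B\xrightarrow{y}C]$, we call
\begin{equation}\label{exangle}
A\xrightarrow{x}B\xrightarrow{y}C\dash{\delta}
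\end{equation}
an \emph{exangle}, $x$ an \emph{inflation} and $y$ a \emph{deflation}. Inflations, and likewise deflations, are closed under composition. The next lemma will be used without further mention.

\begin{lem}\cite[Corollary 3.12]{NP}\label{lem long}
An exangle \eqref{exangle} induces exact sequences
\begin{gather*}
\cC(C,-)\to\cC(B,-)\to\cC(A,-)\xrightarrow{f\mapsto f\delta}\bE(C,-)\to\bE(B,-)\to\bE(A,-),\\
\cC(-,A)\to\cC(-,B)\to\cC(-,C)\xrightarrow{g\mapsto\delta g}\bE(-,A)\to\bE(-,B)\to\bE(-,C).
\end{gather*}
\end{lem}

A morphism is \emph{projective} if it lies in the ideal $\cP=\{f\mid\bE(f,-)=0\}$. Equivalently, it factors through every deflation onto its target. The ideal $\cI$ of \emph{injective} morphisms is defined dually, and the word ``injective'' for morphisms of $\cC$ always has this meaning. We put $\uC=\cC/\cP$ and $\oC=\cC/\cI$, and write $\ul f$ and $\ol f$ for residue classes. If $\cC$ has enough projectives $\mathcal Q$, then $\cP$ is the ideal $[\mathcal Q]$ of morphisms factoring through $\mathcal Q$.

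\subsection{Exact functors and relative theories}

An \emph{exact functor} $(\cC,\bE,\fs)\to(\cC',\bE',\fs')$ is a functor $F$ together with a natural map $\phi:\bE(C,A)\to\bE'(FC,FA)$ such that $F$ takes $\fs(\delta)$ to $\fs'(\phi(\delta))$ \cite[Definition 2.32]{BS}. It is an \emph{exact equivalence} if $F$ is an equivalence and $\phi$ is an isomorphism. It then has an exact quasi-inverse \cite[Proposition 2.13]{NOS}.

An $R$-bilinear subfunctor $\bF\subseteq\bE$ is \emph{closed} if $(\cC,\bF,\fs|_{\bF})$ is extriangulated. By \cite[Proposition 3.16]{HLN}, this holds if and only if the $\fs|_{\bF}$-inflations are closed under composition, and if and only if the $\fs|_{\bF}$-deflations are. An ideal $\cK$ of $\cC$ defines two subfunctors
\begin{align*}
\bE_{\cK}(C,A)&=\{\delta\in\bE(C,A)\mid\delta g=0\text{ for all }g\in\cK(-,C)\},\\
\bE^{\cK}(C,A)&=\{\delta\in\bE(C,A)\mid f\delta=0\text{ for all }f\in\cK(A,-)\}.
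\end{align*}
When $\cK=[\cD]$ for a subcategory $\cD$, we write $\bE_{\cD}$ and $\bE^{\cD}$. These two are closed \cite[Proposition 3.19]{HLN}.

\subsection{Reflexive modules}

An $R$-module $M$ is \emph{reflexive} if the evaluation map $M\to\bD\bD M$, which is always a monomorphism, is bijective. We call $\cC$ \emph{Ext-finite} if $R$ is artin, $J$ is the minimal injective cogenerator, and all $\bE(C,A)$ are finitely generated. They are then reflexive. A module over an $R$-algebra $\Gamma$ is called reflexive if it is so over $R$. The following facts are standard.

\begin{lem}\label{lem reflexive}
\begin{enumerate}
\item Submodules, quotients, finite direct sums and duals of reflexive modules are reflexive. An infinite direct sum of nonzero modules is not reflexive.
\item If $M\times L\to J$ is a non-degenerate bilinear form and $M$ is reflexive, then it induces isomorphisms $L\simeq\bD M$ and $M\simeq\bD L$.
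\item The dual of a simple reflexive $\Gamma$-module is simple. A reflexive $\Gamma$-module with zero radical is semisimple of finite length.
\end{enumerate}
\end{lem}
\begin{proof}
(1) For submodules and quotients, use the exactness of $\bD\bD$ and the snake lemma. Finite sums and duals are clear. If $M=\bigoplus M_i$ has infinitely many nonzero summands, then a nonzero functional on $\prod\bD M_i/\bigoplus\bD M_i$ is not an evaluation.

(2) The dual of $\bD M/L$ is the annihilator of $L$ in $M$, which is zero.

(3) Let $T$ be simple and reflexive. A nonzero submodule of $\bD T$ has zero annihilator in $T$, so it equals $\bD T$ by (2). Now let $M$ be reflexive with $\rad M=0$. The simple modules $\bD(M/U)$, for $U$ maximal in $M$, span a submodule of $\bD M$ with zero annihilator. So $\bD M$ is semisimple by (2), and of finite length by (1). Hence so is $M=\bD\bD M$.
\end{proof}

\subsection{Auslander-Reiten-Serre duality}

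\begin{defn}(cf. \cite[Definition 3.4]{INP})
A \emph{right ARS duality} $(\tau,\eta)$ is a functor $\tau:\uC\to\oC$ together with a binatural isomorphism $\eta_{A,B}:\uC(A,B)\simeq\bD\bE(B,\tau A)$. It is an \emph{ARS duality} if $\tau$ is an equivalence.
\end{defn}

Let $(\tau,\eta)$ be a right ARS duality. We write $\tau f$ for any morphism of $\cC$ representing $\tau(\ul f)$, and put $\eta_A=\eta_{A,A}(\ul{\rm id}_A)$. Naturality gives
\begin{equation}\label{trace}
\eta_{A,B}(\ul f)(\epsilon)=\eta_A(\epsilon f)=\eta_B((\tau f)\epsilon)\qquad\text{for }f\in\cC(A,B),\ \epsilon\in\bE(B,\tau A).
\end{equation}
Thus every functional on a submodule of $\bE(B,\tau A)$ has the form \eqref{trace} for some $f$. In particular, $\epsilon=0$ as soon as $\eta_A(\epsilon f)=0$ for all $f$. The next lemma is known for Ext-finite categories (see \cite[Lemma 3.1]{HP}).

\begin{lem}\label{lem pairing}
\begin{enumerate}
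\item The form $\bE(A,B)\times\oC(B,\tau A)\to J$ given by $\{\delta,\ol f\}=\eta_A(f\delta)$ is non-degenerate.
\item The functor $\tau$ is fully faithful. The induced map $\oC(B,\tau A)\to\bD\bE(A,B)$ is bijective whenever $B$ is in the essential image of $\tau$.
\item If $\tau$ is dense, then $\cC^{\rm op}$ has a right ARS duality.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Suppose $\{-,\ol f\}=0$ and let $\alpha\in\bE(X,B)$. Then $\eta_A(f\alpha c)=0$ for all $c:A\to X$, so $f\alpha=0$. Hence $\ol f=0$.

Suppose $\{\delta,-\}=0$, and realize $\delta$ by $B\to M\xrightarrow{y}A$. Then $\eta_A$ vanishes on the kernel of $\bE(A,\tau A)\to\bE(M,\tau A)$. So there is $s:A\to M$ with $\eta_A(\epsilon)=\eta_A(\epsilon ys)$ for all $\epsilon$. Therefore $\ul{ys}=\ul{\rm id}_A$, and $\delta=\delta ys=0$.

(2) The composite $\uC(X,A)\to\oC(\tau X,\tau A)\to\bD\bE(A,\tau X)$ is $\eta_{X,A}$, and the second map is a monomorphism by (1). So both maps are bijective.

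(3) For a quasi-inverse $\sigma$ of $\tau$, part (2) gives $\oC(B,A)\simeq\oC(B,\tau\sigma A)\simeq\bD\bE(\sigma A,B)$.
\end{proof}

\section{Induced extriangulated structures}

In this section $(\cC,\bE,\fs)$ is arbitrary. A subfunctor of $\bE$ descends to $\uC^{\rm op}\times\uC$ exactly when it is contained in $\bE^{\cP}$. For an exangle \eqref{exangle} with $\delta\in\bE^{\cP}(C,A)$, put $\us(\delta)=[A\xrightarrow{\ul x}B\xrightarrow{\ul y}C]$. Define $\os$ on $\bE_{\cI}$ in the same way. We begin with a criterion whose proof follows the pattern of \cite[Proposition 3.30]{NP} and \cite[Theorem A]{FGPPP}.

\begin{prop}\label{prop criterion}
The triple $(\uC,\bE^{\cP},\us)$ is extriangulated if and only if, for every exangle \eqref{exangle} with $\delta\in\bE^{\cP}(C,A)$ and every object $X$, the following conditions hold.
\begin{enumerate}
\item[(L1)] The map $\cP(X,B)\to\cP(X,C)$ induced by $y$ is surjective.
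\item[(L2)] The map $\cP(B,X)\to\cP(A,X)$ induced by $x$ is surjective.
\end{enumerate}
\end{prop}
\begin{proof}
A morphism $p\in\cP(X,C)$ can be written as $p=yg$. It has a projective lift if and only if $\ul g$ factors through $\ul x$. Hence (L1) is equivalent to the exactness of
\begin{equation}\label{four terms}
\uC(X,A)\to\uC(X,B)\to\uC(X,C)\to\bE^{\cP}(X,A),
\end{equation}
exactness at $\uC(X,C)$ being automatic. Since $\delta\in\bE^{\cP}$, every $p\in\cP(A,X)$ factors through $x$. So (L2) is in the same way equivalent to the exactness of
\begin{equation}\label{four terms op}
\uC(C,X)\to\uC(B,X)\to\uC(A,X)\to\bE^{\cP}(C,X).
\end{equation}
By Lemma \ref{lem long}, both conditions are therefore necessary.

Assume (L1) and (L2). An exangle belongs to $\bE^{\cP}$ if and only if every projective morphism out of its first term factors through its inflation. By (L2), such inflations are closed under composition. Thus $\bE^{\cP}$ is closed.

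Axioms (ET1) and (ET2) pass to $\uC$, because a morphism of extensions in $\uC$ is represented by one in $\cC$. For (ET3), let $x,x'$ be inflations belonging to $\bE^{\cP}$, and suppose that $bx-x'a$ is projective. By (L2) it equals $px$ with $p$ projective, and we apply (ET3) in $\cC$ to the square $(b-p)x=x'a$. Axiom ${\rm (ET3)^{op}}$ follows from (L1) in the same way.

Consider a morphism of $\us$-exangles whose outer components are isomorphisms. The four lemma, applied to \eqref{four terms} and \eqref{four terms op}, shows that its middle component is both a retraction and a section. Together with (ET2), this shows that $\us$-exangles are closed under replacing any of their terms by an isomorphic object of $\uC$.

Now take $\us$-exangles $A\to B\to D$ and $B\to C\to F$ as in (ET4). Replacing first $B$ and then $C$ by isomorphic objects, we may assume that both are images of exangles of $(\cC,\bE^{\cP})$. Axiom (ET4) holds in $(\cC,\bE^{\cP})$, and the image of the resulting diagram has the required properties. The proof of ${\rm (ET4)^{op}}$ is the same.
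\end{proof}

Borrowing a term from Krause \cite{Kr}, we say that $\cC$ has \emph{locally enough projective morphisms} if for all objects $X,Y$ there is a deflation $\pi:Y'\to Y$ such that $\pi g$ is projective for every $g:X\to Y'$.

\begin{thm}\label{thm stable}
The triple $(\uC,\bE^{\cP},\us)$ is extriangulated in each of the following cases.
\begin{enumerate}
\item $\cC$ has a right ARS duality.
\item $\cC$ has locally enough projective morphisms. This holds if $\cC$ has enough projectives, and also if all $\uC(X,Y)$ are artinian $R$-modules.
\end{enumerate}
\end{thm}
\begin{proof}
In each case we first prove (L1) for \emph{all} exangles, and then prove (L2).

(1) The sequence $\uC(X,A)\to\uC(X,B)\to\uC(X,C)$ is dual to the exact sequence $\bE(C,\tau X)\to\bE(B,\tau X)\to\bE(A,\tau X)$. As in the previous proof, its exactness gives (L1).

Let $\delta\in\bE^{\cP}(C,A)$ and $p\in\cP(A,X)$, and write $p=qx$. We claim that $\eta_B(\epsilon q)=0$ for every $\epsilon\in\bE(X,\tau B)$ with $(\tau y)\epsilon=0$. Realize $\epsilon$ by $\tau B\to X'\xrightarrow{\pi}X$. By (L1) we have $p=\pi p'$ with $p'$ projective, and then $p'=q'x$ for some $q'$. Since $(q-\pi q')x=0$, we have $q=\pi q'+ry$ for some $r:C\to X$. As $\epsilon\pi=0$, formula \eqref{trace} gives
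\[\eta_B(\epsilon q)=\eta_B(\epsilon ry)=\eta_C((\tau y)\epsilon r)=0.\]
By the claim, $\eta_{B,X}(\ul q)$ factors through the map $\bE(X,\tau B)\to\bE(X,\tau C)$. So there is $s:C\to X$ such that
\[\eta_B(\epsilon q)=\eta_C((\tau y)\epsilon s)=\eta_B(\epsilon sy)\qquad\text{for all }\epsilon\in\bE(X,\tau B).\]
Hence $q-sy$ is projective, and $(q-sy)x=p$. This proves (L2).

(2) Let $p\in\cP(X,C)$, and choose $\pi:B'\to B$ for the pair $X,B$. Since $y\pi$ is a deflation, $p=y\pi g$ for some $g$, and $\pi g$ is projective. This proves (L1).

Let $\delta\in\bE^{\cP}(C,A)$ and $p\in\cP(A,X)$, and choose $\pi:X'\to X$ for the pair $B,X$. By (L1) we have $p=\pi p'$ with $p'$ projective, and then $p'=qx$ for some $q$. The morphism $\pi q$ is projective and extends $p$. This proves (L2).

It remains to check the last sentence of (2). The case of enough projectives is clear. In general, the submodules $\{\ul f\mid\epsilon f=0\}$ of $\uC(X,Y)$, for $\epsilon\in\bE(Y,-)$, are closed under finite intersections and have zero intersection. If $\uC(X,Y)$ is artinian, one of them is zero. We take for $\pi$ the deflation of the corresponding $\epsilon$.
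\end{proof}

\section{The exactness of $\tau$}

In this section $(\tau,\eta)$ is a right ARS duality on $(\cC,\bE,\fs)$, and nothing else is assumed. We need two lemmas to construct $\phi$. The first is a form of Auslander's defect formula.

\begin{lem}\label{lem defect}
Let $\epsilon\in\bE(Z,\tau A)$ and $Y\in\cC$. Then the modules $\epsilon\,\cC(Y,Z)\subseteq\bE(Y,\tau A)$ and $\cC(\tau A,\tau Y)\,\epsilon\subseteq\bE(Z,\tau Y)$ are reflexive.
\end{lem}
\begin{proof}
Since $\tau$ is full, the second module consists of the elements $(\tau f)\epsilon$ with $f\in\cC(A,Y)$. The formula
\[(\epsilon g,\,(\tau f)\epsilon)\longmapsto\eta_A(\epsilon gf)=\eta_Y((\tau f)\epsilon g)\]
defines a bilinear form on the two modules. By \eqref{trace} and the remarks following it, this form identifies each module with the dual of the other.
\end{proof}

\begin{lem}\label{lem module}
Let $\Gamma$ be an $R$-algebra and $N$ a right $\Gamma$-module. Suppose that all cyclic $\Gamma$-submodules of $N$ and of $\bD N$ are reflexive, and that $\bD\bD N$ is a cyclic $\Gamma$-module. Then $N$ is reflexive.
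\end{lem}
\begin{proof}
We use Lemma \ref{lem reflexive} throughout. Every reflexive quotient of $N$ is a quotient of $\bD\bD N$, and is therefore cyclic.

The cyclic submodules of $N/\rad N$ are reflexive with zero radical, so they are semisimple. Hence $N/\rad N=\bigoplus_{i\in I}T_i$ with each $T_i$ simple and reflexive. We claim that $I$ is finite. Choose $g=(g_i)\in\prod\bD T_i\subseteq\bD N$ with all $g_i\neq0$. The module $\Gamma g$ is reflexive with zero radical, so it has finite length. It maps onto each $\bD T_i$. Thus the $T_i$ fall into finitely many isomorphism classes.

Suppose that $I$ is infinite. Then for some simple reflexive $T$, every $T^n$ is a quotient of $N$ and hence cyclic. The $n$ components of a generator of $T^n$ are linearly independent over the division ring $\End_\Gamma(T)$. So $T$ has infinite dimension over $\End_\Gamma(T)$, and is an infinite direct sum of nonzero $R$-modules. This contradicts the reflexivity of $T$, and proves the claim.

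By the claim, there is a finitely generated submodule $N_0$ with $N_0+\rad N=N$. No maximal submodule of $N$ contains $N_0$. Suppose $N_0\neq N$, and choose a nonzero $g\in\bD N$ vanishing on $N_0$. The annihilator $N_1$ of $\Gamma g$ in $N$ contains $N_0$, and $N/N_1\simeq\bD(\Gamma g)$ is nonzero and reflexive. So $N/N_1$ is cyclic and has a maximal submodule, a contradiction. Hence $N=N_0$ is a finite sum of reflexive submodules, and is reflexive.
\end{proof}

\begin{prop}\label{prop phi}
For each $\delta\in\bE^{\cP}(C,A)$ there is a unique $\phi(\delta)\in\bE(\tau C,\tau A)$ such that
\begin{equation}\label{def phi}
\eta_A(\phi(\delta)f)=\eta_C(f\delta)\qquad\text{for all }f\in\cC(A,\tau C).
\end{equation}
This defines a natural monomorphism $\phi:\bE^{\cP}(C,A)\to\bE_{\cI}(\tau C,\tau A)$. It is bijective if $\bE(C,A)$ is reflexive or $\tau$ is dense.
\end{prop}
\begin{proof}
(1) We prove existence. Realize $\delta$ by \eqref{exangle} and put $\Gamma=\cC(\tau C,\tau C)$. Consider the right and left $\Gamma$-modules
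\[N=\{\epsilon\in\bE(\tau C,\tau A)\mid(\tau x)\epsilon=0\},\qquad G=\cC(A,\tau C)\,\delta\subseteq\bE(C,\tau C).\]
Dualizing $0\to N\to\bE(\tau C,\tau A)\to\bE(\tau C,\tau B)$ gives an exact sequence
\[\uC(B,\tau C)\xrightarrow{-\circ\ul x}\uC(A,\tau C)\to\bD N\to0.\]
Since $\delta\in\bE^{\cP}$, the map $\ul f\mapsto f\delta$ identifies the cokernel of the first arrow with $G$. So $G\simeq\bD N$ as $\Gamma$-modules, through the form $\langle\epsilon,f\delta\rangle=\eta_A(\epsilon f)$.

By Lemma \ref{lem defect}, all cyclic submodules of $N$ and $G$ are reflexive. By \eqref{trace}, every functional on $G$ has the form $g\mapsto\eta_C(\gamma g)$ with $\gamma\in\Gamma$. Thus $\bD G$ is generated by $\eta_C|_G$, and $N$ is reflexive by Lemma \ref{lem module}. Hence $\eta_C|_G=\langle\phi(\delta),-\rangle$ for some $\phi(\delta)\in N$. This is \eqref{def phi}.

(2) Uniqueness and linearity are immediate from \eqref{def phi}, and $\phi$ is a monomorphism by Lemma \ref{lem pairing}(1). If $i:X\to\tau C$ is injective, then $\eta_A(\phi(\delta)ig)=\eta_C(ig\delta)=0$ for all $g:A\to X$. So $\phi(\delta)i=0$, and $\phi(\delta)\in\bE_{\cI}$. For $a:A\to A'$, $c:C'\to C$ and $f:A'\to\tau C'$ we have
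\[\eta_{A'}\big((\tau a)\phi(\delta)(\tau c)f\big)=\eta_A\big(\phi(\delta)(\tau c)fa\big)=\eta_C\big((\tau c)fa\delta\big)=\eta_{C'}(fa\delta c).\]
Thus $\phi(a\delta c)=(\tau a)\phi(\delta)(\tau c)$.

(3) Let $\delta'\in\bE_{\cI}(\tau C,\tau A)$, and define a functional on $\oC(A,\tau C)$ by $\lambda(\ol f)=\eta_A(\delta'f)$. For surjectivity it suffices to find $\delta\in\bE(C,A)$ with $\lambda=\{\delta,-\}$. Indeed, for $p\in\cP(A,X)$ and $g:X\to\tau C$ we then have $\eta_C(gp\delta)=\eta_A(\delta'gp)=0$. So $\delta\in\bE^{\cP}$ by Lemma \ref{lem pairing}(1), and $\phi(\delta)=\delta'$.

If $\bE(C,A)$ is reflexive, then $\delta$ exists by Lemmas \ref{lem pairing}(1) and \ref{lem reflexive}(2). Suppose that $\tau$ is dense, and realize $\delta'$ by $\tau A\to M\xrightarrow{v}\tau C$. Choose an isomorphism $\ol w:\tau B\to M$ in $\oC$ and a morphism $y:B\to C$ with $\tau(\ul y)=\ol{vw}$. Let $N'$ be the kernel of $\bE(y,A)$. By Lemma \ref{lem pairing}(2), the form $\{-,-\}$ gives
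\[\bD N'\simeq\oC(A,\tau C)/\ol v\,\oC(A,M)\simeq\delta'\,\cC(A,\tau C).\]
The last module is reflexive by Lemma \ref{lem defect}. Hence so is $N'\subseteq\bD\bD N'$. Since $\lambda$ vanishes on $\ol v\,\oC(A,M)$, it is given by an element $\delta\in N'$.
\end{proof}

The next lemma uses no duality. It is a variant of the last step in the proof of \cite[Theorem 4.2]{HP}.

\begin{lem}\label{lem rotation}
Let $A\xrightarrow{x}B\xrightarrow{y}C\dash{\delta}$ and $A'\xrightarrow{u}M\xrightarrow{v}C'\dash{\delta'}$ be exangles. Suppose that $\epsilon\in\bE(B,A')$ and $\theta\in\bE(C,M)$ satisfy $u\epsilon=\theta y$. Then there is $f:A\to C'$ with $\epsilon x=\delta'f$ and $v\theta=f\delta$.
\end{lem}
\begin{proof}
By ${\rm (ET4)^{op}}$ there are an exangle $A'\xrightarrow{d}E\xrightarrow{e}A\dash{\epsilon x}$ and an extension $\sigma\in\bE(C,E)$ with $e\sigma=\delta$ and $\sigma y=d\epsilon$. Since $u\epsilon x=\theta yx=0$, we have $u=cd$ for some $c:E\to M$. Then $(\theta-c\sigma)y=0$, so $\theta-c\sigma=g\delta$ for some $g:A\to M$. After replacing $c$ by $c+ge$, we have $cd=u$ and $c\sigma=\theta$. Now (ET3) gives $f:A\to C'$ with $fe=vc$ and $\epsilon x=\delta'f$. Finally, $v\theta=vc\sigma=fe\sigma=f\delta$.
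\end{proof}

\begin{thm}\label{thm right}
The category $(\uC,\bE^{\cP},\us)$ is extriangulated, and for every exangle \eqref{exangle} with $\delta\in\bE^{\cP}(C,A)$ we have
\[\os(\phi(\delta))=[\tau A\xrightarrow{\tau(\ul x)}\tau B\xrightarrow{\tau(\ul y)}\tau C].\]
Consequently $(\tau,\phi)$ is a fully faithful exact functor whenever $(\oC,\bE_{\cI},\os)$ is extriangulated. This is the case if $\tau$ is dense, if $\cC$ has enough injectives, or if all $\oC(X,Y)$ are artinian.
\end{thm}
\begin{proof}
The first assertion is Theorem \ref{thm stable}(1). The last one follows from Theorem \ref{thm stable} for $\cC^{\rm op}$ and Lemma \ref{lem pairing}(3).

Put $\delta'=\phi(\delta)$ and realize it by $\tau A\xrightarrow{u}M\xrightarrow{v}\tau C$. We must find an isomorphism $\ol h:M\to\tau B$ in $\oC$ such that
\begin{equation}\label{goal}
\ol{hu}=\tau(\ul x)\qquad\text{and}\qquad\tau(\ul y)\,\ol h=\ol v.
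\end{equation}
By the naturality of $\phi$, we have $(\tau x)\delta'=0$ and $\delta'(\tau y)=0$.

(1) We construct a functional $H$ on $\bE(B,M)$ such that
\[H(u\epsilon+\theta y)=\eta_A(\epsilon x)+\eta_C(v\theta)\qquad\text{for }\epsilon\in\bE(B,\tau A),\ \theta\in\bE(C,M).\]
If $u\epsilon=\theta y$, take $f$ as in Lemma \ref{lem rotation}. Then \eqref{def phi} gives
\[\eta_A(\epsilon x)=\eta_A(\delta'f)=\eta_C(f\delta)=\eta_C(v\theta).\]
So the formula for $H$ is well defined on the submodule $u\,\bE(B,\tau A)+\bE(C,M)\,y$. We extend it to $\bE(B,M)$.

(2) We show that $H$ is represented by a morphism $h:M\to\tau B$. As $(\tau x)\delta'=0$, we have $\tau x=h_0u$ for some $h_0$. By \eqref{trace}, the functional $\rho\mapsto H(\rho)-\eta_B(h_0\rho)$ vanishes on $u\,\bE(B,\tau A)$, which is the kernel of $\bE(B,v)$. It therefore has the form $\rho\mapsto\eta_B((\tau s)v\rho)$ for some $s:C\to B$. Put $h=h_0+(\tau s)v$. Then $H(\rho)=\eta_B(h\rho)$ for all $\rho$, and $hu=\tau x$. Moreover, for all $\theta\in\bE(C,M)$,
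\[\eta_C((\tau y)h\theta)=\eta_B(h\theta y)=H(\theta y)=\eta_C(v\theta).\]
By Lemma \ref{lem pairing}(1), this proves \eqref{goal}.

(3) We show that $\ol h$ is a retraction. As $\delta'(\tau y)=0$, we have $\tau y=vk$ for some $k:\tau B\to M$. Write $\ol{hk}-{\rm id}=\tau(\ul g)$ with $g:B\to B$. By \eqref{goal} we have $\tau(\ul{yg})=0$, so $\ul{yg}=0$. The exactness of \eqref{four terms} gives $\ul g=\ul{xw}$ for some $w:B\to A$. After replacing $k$ by $k-u(\tau w)$, we have $\ol{hk}={\rm id}$.

(4) We show that $\bE(Z,h)$ is a monomorphism for every $Z$. Let $\theta\in\bE(Z,M)$ satisfy $h\theta=0$. By \eqref{goal} we have $v\theta=0$. So $\theta=u\epsilon$ with $\epsilon\in\bE(Z,\tau A)$, and $(\tau x)\epsilon=0$. It suffices to prove that $\epsilon\in\delta'\,\cC(Z,\tau C)$.

A functional on $\bE(Z,\tau A)$ that vanishes on this submodule is given by a morphism $f:A\to Z$ with
\[\eta_C(gf\delta)=\eta_A(\delta'gf)=0\qquad\text{for all }g:Z\to\tau C.\]
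By Lemma \ref{lem pairing}(1) we have $f\delta=0$, so $f=f'x$ for some $f'$. Then $\eta_A(\epsilon f)=\eta_B((\tau x)\epsilon f')=0$. Thus every such functional vanishes on $\epsilon$, as required.

(5) By (3), the morphism $h(kh-{\rm id})$ is zero in $\oC$. By (4), it follows that $\bE(-,kh-{\rm id})=0$, that is, $\ol{kh}={\rm id}$. Hence $\ol h$ is an isomorphism.
\end{proof}

Combining Theorem \ref{thm right} with Proposition \ref{prop phi}, we obtain the main result.

\begin{thm}\label{thm equivalence}
If $(\tau,\eta)$ is an ARS duality, then $(\uC,\bE^{\cP},\us)$ and $(\oC,\bE_{\cI},\os)$ are extriangulated, and $(\tau,\phi)$ is an exact equivalence between them.
\end{thm}

\begin{rem}
If $\cC$ has enough projectives $\mathcal Q$ and enough injectives $\mathcal J$, then $\bE^{\cP}=\bE^{\mathcal Q}$ and $\bE_{\cI}=\bE_{\mathcal J}$. So our results contain \cite[Theorem 4.2]{HP}, with the same $\phi$. For a right ARS duality, we do not assert that $\phi$ is surjective outside the two cases of Proposition \ref{prop phi}. Exactness does not require this.
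\end{rem}

A nonzero extension $\delta$ is \emph{almost split} if $a\delta=0$ for every non-section $a$ and $\delta c=0$ for every non-retraction $c$. We can now remove the hypotheses from \cite[Proposition 4.7]{HP}.

\begin{prop}
If $\delta\in\bE^{\cP}(C,A)$ is almost split in $\uC$, then $\phi(\delta)$ is almost split in $\oC$.
\end{prop}
\begin{proof}
We have $\phi(\delta)\neq0$. Suppose $a\phi(\delta)\neq0$, where $a:\tau A\to X$. By Lemma \ref{lem pairing}(1), there is $f:X\to\tau\tau C$ with $fa\phi(\delta)\neq0$. Write $\ol{fa}=\tau(\ul g)$. Then $g\delta\neq0$, so $\ul g$ is a section. Hence $\ol a$ is a section.

Suppose $\phi(\delta)c\neq0$, where $c:X\to\tau C$. By \eqref{def phi}, there is $f:A\to X$ with $\eta_C(cf\delta)\neq0$. So $\ul{cf}$ has a left inverse $\ul r$. Write $\ol{cfr}=\tau(\ul g)$ with $g:C\to C$. Then
\[\eta_C(cf\delta g)=\eta_C(cfrcf\delta)=\eta_C(cf\delta)\neq0.\]
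So $\ul g$ is a retraction. Hence $\ol c$ is a retraction.
\end{proof}

\section{Applications and examples}

In the first two subsections, $(\tau,\eta)$ is an arbitrary right ARS duality on $(\cC,\bE,\fs)$.

\subsection{Invariance}

Hubery \cite{H} proved that the Auslander-Reiten formula of a finite dimensional hereditary algebra is invariant under the translation. This was generalized in \cite[Theorem 5.7]{HP} under the hypotheses recalled in the introduction. None of them is needed.

\begin{cor}
For all $\delta\in\bE^{\cP}(C,A)$ and $f\in\cC(A,\tau C)$ we have $\{\delta,\ol f\}=\{\phi(\delta),\tau(\ul f)\}$.
\end{cor}
\begin{proof}
By \eqref{def phi} and \eqref{trace}, $\eta_C(f\delta)=\eta_A(\phi(\delta)f)=\eta_{\tau C}((\tau f)\phi(\delta))$.
\end{proof}

\subsection{Relative theories}

For a closed subfunctor $\bF\subseteq\bE$, let $\cP_{\bF}$ and $\cI_{\bF}$ be the ideals of projective and injective morphisms of $(\cC,\bF)$. The Ext-finite case of the next lemma is \cite[Theorem 3.2]{HP}; see also \cite{ASo}.

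\begin{lem}\label{lem relative}
For $f\in\cC(A,B)$ the following are equivalent.
\begin{enumerate}
\item $f\in\cP_{\bF}$.
\item $\eta_{A,B}(\ul f)$ vanishes on $\bF(B,\tau A)$.
\item $\tau f\in\cI_{\bF}$.
\end{enumerate}
Hence $(\tau,\eta)$ induces a right ARS duality on $(\cC,\bF)$, which is an ARS duality if $\tau$ is dense.
\end{lem}
\begin{proof}
By \eqref{trace}, each of (1) and (3) implies (2). Assume (2). For $\beta\in\bF(B,Y)$ and $c:Y\to\tau A$ we have $\eta_A(c\beta f)=0$, so $\beta f=0$ by Lemma \ref{lem pairing}(1). For $\alpha\in\bF(X,\tau A)$ and $b:B\to X$ we have $\eta_B((\tau f)\alpha b)=\eta_A(\alpha bf)=0$, so $(\tau f)\alpha=0$. This gives (1) and (3). The last statement follows because $\bD\bE(B,\tau A)\to\bD\bF(B,\tau A)$ is surjective.
\end{proof}

Thus the results of Section 4 apply to every relative theory. In the following corollary, $\cD$ is not assumed to be covariantly or contravariantly finite.

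\begin{cor}\label{cor artin}
Let $\Lambda$ be an artin algebra and $\bE=\Ext^1_\Lambda$. Let $\cD={\rm add}\,\cD$ be any subcategory of ${\rm mod}\,\Lambda$ containing $\Lambda$, and put $\cD'={\rm add}(\tau\cD\cup\{\bD\Lambda\})$. Then $\tau$ induces an exact equivalence
\[({\rm mod}\,\Lambda/[\cD],\ \bE_{\cD}\cap\bE^{\cD})\longrightarrow({\rm mod}\,\Lambda/[\cD'],\ \bE_{\cD'}\cap\bE^{\cD'}).\]
If $\cD$ is the additive closure of the $\tau$-orbits of the indecomposable projective and injective modules, this is an exact auto-equivalence of $({\rm mod}\,\Lambda/[\cD],\bE_{\cD})$.
\end{cor}
\begin{proof}
Put $\bF=\bE_{\cD}$. For $\delta\in\bE(C,A)$, each of the conditions $\delta\in\bE_{\cD}$ and $\delta\in\bE^{\cD'}$ says that $\eta_D(f\delta g)=0$ for all $D\in\cD$, $g:D\to C$ and $f:A\to\tau D$. So $\bF=\bE^{\cD'}$.

By \eqref{trace}, $\bF(B,\tau A)$ is the annihilator of $[\cD](A,B)$. All modules involved have finite length, so Lemma \ref{lem relative} gives $\cP_{\bF}=[\cD]$, and then $\cI_{\bF}=[\cD']$. Now apply Theorem \ref{thm equivalence} to $({\rm mod}\,\Lambda,\bF)$. In the last case we have $\cD'=\cD$.
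\end{proof}

When the $\tau$-orbits of the projective modules contain all indecomposable injective modules, the last quotient is triangulated and the result is \cite[Corollary 5.5]{HP}.

\subsection{Examples}

From now on, $R=J=k$ is a field.

\begin{exam}
Let $\cC={\rm coh}\,\mathbb P^1$, with $\tau=-\otimes\omega$, and let $tA$ denote the torsion subsheaf of $A$. Put
\[\bF(C,A)={\rm Ker}\big(\Ext^1(C,A)\to\Ext^1(tC,A/tA)\big).\]
The $\bF$-deflations are the epimorphisms that are surjective on torsion subsheaves, so $\bF$ is closed. By Lemma \ref{lem relative}, both $\cP_{\bF}$ and $\cI_{\bF}$ consist of the composites $A\to A/tA\to tB\to B$. This ideal is nonzero and has square zero. So $(\cC,\bF)$ has no nonzero projective or injective objects, and yet its stable category is a proper quotient of $\cC$.
\end{exam}

\begin{exam}
Let $S=k[[x,y]]$, and let $\cC$ be the exact category of vector bundles on the punctured spectrum of $S$. As an additive category, it is the category of free $S$-modules of finite rank, and $\bE(B,A)=\Hom_S(B,A)\otimes_S H^2_{\mathfrak m}(S)$. Since $\bD H^2_{\mathfrak m}(S)\simeq S$, the trace pairing gives an ARS duality with $\tau={\rm id}$. Here $\bE(S,S)$ is infinite dimensional and not reflexive. So an ARS duality does not force Ext-finiteness.
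\end{exam}

\subsection{A counterexample}

We finally show that the hypotheses in Theorem \ref{intro right}(3) cannot simply be deleted. The modules $U_m$ below are modelled on Pr\"ufer's example of an abelian $p$-group in which the elements of infinite height do not form a divisible subgroup.

\begin{thm}\label{thm counter}
There is an idempotent complete Ext-finite exact category $\cC$ over $k$, with enough projectives and a right ARS duality $(\tau,\eta)$, having the following property. For some exangle $A\xrightarrow{\ul a}B\xrightarrow{\ul b}C\dashrightarrow$ of $\uC$, the morphism $\tau(\ul b)$ is not a weak cokernel of $\tau(\ul a)$ in $\oC$. In particular, no extriangulated structure on $\oC$ makes $\tau$ exact.
\end{thm}
\begin{proof}
(1) We recall some facts about the Kronecker algebra $K$ (cf. \cite[Chapter VIII]{ARS}). Its indecomposable preprojective modules $P_0,P_1,\dots$ satisfy $\Hom_K(P_m,P_n)=0$ for $m>n$, and there are almost split sequences $0\to P_n\to P_{n+1}^2\to P_{n+2}\to0$. Preprojective modules, always taken finite dimensional, are closed under extensions. Every finite dimensional module has the form $W\oplus L$, where $W$ is preprojective and $L$ has no nonzero preprojective summand. Then $\Hom_K(L,P_n)=0$ for all $n$. For an arbitrary $K$-module $U$, the Auslander-Reiten formula gives
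\begin{equation}\label{AR}
\bD\Ext^1_K(P_{n+2},U)\simeq\Hom_K(U,P_n).
\end{equation}

Call a $K$-module $U$ of at most countable dimension \emph{admissible} if, for every preprojective $W$, there is a decomposition $U=U'\oplus U''$ with $U'$ finite dimensional and $\Ext^1_K(W,U'')=0$. Admissible modules are closed under finite direct sums. They are also closed under summands, by the exchange property of finite dimensional modules.

(2) We construct $\cC$. Let $\Lambda$ be the algebra of triangular $2\times2$ matrices over $K$. Its modules are the morphisms $Y=(Y_1\to Y_2)$ of $K$-modules. Put $\iota U=(U\xrightarrow{\rm id}U)$ and $\kappa U=(0\to U)$. There are adjunctions of exact functors $\iota\dashv(-)_1$ and $\kappa\dashv(-)_2\dashv\iota$.

Let $\cD$ consist of all $\iota U$, and of all $\kappa L$ with $L$ as in (1). Let $\bF=(\Ext^1_\Lambda)_{\cD}$, a closed subfunctor on ${\rm Mod}\,\Lambda$. Each $\iota U$ is $\bF$-projective. The adjunctions give the following.
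\begin{enumerate}
\item[(a)] If $W$ is preprojective, then $\Hom_\Lambda(\cD,\kappa W)=0$. Hence $\bF(\kappa W,Y)=\Ext^1_K(W,Y_2)$.
\item[(b)] If $Z$ is finite dimensional and $Z_2=W\oplus L$ as in (1), then $\bF(Z,\iota U)$ embeds in $\Ext^1_K(W,U)$.
\end{enumerate}
Let $\cC_0={\rm mod}\,\Lambda$. Let $\cC$ consist of the modules isomorphic to $Z\oplus\iota U$, with $Z\in\cC_0$ and $U$ admissible. By the exchange property, $\cC$ is closed under summands. From (b) we obtain:
\begin{enumerate}
\item[(c)] Given $Z\in\cC_0$, each $Y\in\cC$ decomposes as $Y'\oplus Y''$ with $Y'\in\cC_0$ and $\bF(Z,Y'')=0$.
\end{enumerate}
So every $\bF$-extension between objects of $\cC$ is the direct sum of an extension in $\cC_0$ and a split one. Thus $(\cC,\bF)$ is an Ext-finite exact category. It has enough projectives. Indeed, for $Z$ as in (b) and a projective cover $P\to W$, the canonical map $\iota Z_1\oplus\kappa L\oplus\kappa P\to Z$ is an $\bF$-deflation from an $\bF$-projective object.

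(3) We construct the duality. By (c) and the projectivity of the $\iota U$, a morphism of $\cC_0$ is projective (or injective) in $(\cC_0,\bF)$ if and only if it is so in $(\cC,\bF)$. Hence $\ul{\cC_0}\to\uC$ is an equivalence, and $\ol{\cC_0}\to\oC$ is fully faithful. By (c) again, $\bF^{\cP}$ has the same values on $\cC_0$ whether it is formed in $\cC_0$ or in $\cC$. By Lemma \ref{lem relative}, $(\cC_0,\bF)$ has an ARS duality. It therefore gives a right ARS duality
\[\tau:\uC\simeq\ul{\cC_0}\longrightarrow\ol{\cC_0}\subseteq\oC.\]

From (a) and \eqref{AR} we also obtain:
\begin{enumerate}
\item[(d)] If $i:Y\to Y'$ lies in $\cI$, then $gi_2=0$ for every $g:Y'_2\to W$ with $W$ preprojective.
\end{enumerate}
Consider the sequence $\kappa P_0\xrightarrow{x}\kappa P_1^2\xrightarrow{y}\kappa P_2$. It belongs to $\bF$ by (a). It belongs to $\bF_{\cI}$, since $\cI(-,\kappa P_2)=0$ by (d). By Theorem \ref{thm equivalence} for $\cC_0$, its image in $\oC$ is isomorphic to the image under $\tau$ of an exangle of $\uC$. It remains to show that $\ol y$ is not a weak cokernel of $\ol x$ in $\oC$.

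(4) We construct a test object. Put $A_n=P_n^{2^n}$. The almost split sequences give inclusions $A_0\subset A_1\subset A_2\subset\cdots$, and each $A_n/A_0$ is preprojective. For $m\geq1$, let $U_m$ be the quotient of $\bigoplus_{n\geq m}A_n$ in which all the copies of $A_0$ are identified. Then
\[A_0\subset U_{m+1}\subset U_m\qquad\text{and}\qquad U_m/A_0=\bigoplus_{n\geq m}A_n/A_0.\]
The inclusion $A_m\subset A_{m+1}$ defines a retraction $U_m\to U_{m+1}$, whose kernel is finite dimensional. For $m>n$ we have $\Hom_K(U_m,P_n)=0$. So by \eqref{AR}, for each preprojective $W$ we have $\Ext^1_K(W,U_m)=0$ when $m$ is large. Hence all $U_m$ are admissible.

(5) Let $q:\kappa A_1\to\iota U_1$ be induced by the inclusion $A_1\subset U_1$. The morphism $qx$ is nonzero, and it factors through $\iota U_m$ for every $m$. By (b), for each $Y\in\cC$ we have $\bF(Y,\iota U_m)=0$ when $m$ is large. Hence $qx\in\cI$, that is, $\ol{qx}=0$.

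Suppose that $\ol q=\ol{ry}$ for some $r$. Then $i=q-ry$ lies in $\cI$, and $ix=qx\neq0$. By (d), the map $i_2:A_1\to U_1$ has zero composite with each projection $U_1\to A_n/A_0$. So its image lies in $A_0=P_0$. Since $\Hom_K(P_1,P_0)=0$, we get $i=0$, a contradiction.

The last assertion of the theorem follows from Lemma \ref{lem long}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ARS}
M. Auslander, I. Reiten, S. O. Smal\o.
\newblock {\em Representation theory of Artin algebras}.
\newblock Cambridge Stud. Adv. Math. 36, Cambridge University Press (1995).

\bibitem{ASo}
M. Auslander, \O. Solberg.
\newblock {\em Relative homology and representation theory. I. Relative homology and homologically finite subcategories}.
\newblock Comm. Algebra 21 (1993), no. 9, 2995--3031.

\bibitem{BS}
R. Bennett-Tennenhaus, A. Shah.
\newblock {\em Transport of structure in higher homological algebra}.
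\newblock J. Algebra 574 (2021) 514--549.

\bibitem{Bo}
R. Bocklandt.
\newblock {\em Graded Calabi Yau algebras of dimension 3}, with an appendix by M. Van den Bergh.
\newblock J. Pure Appl. Algebra 212 (2008), no. 1, 14--32.

\bibitem{BK}
A. I. Bondal, M. M. Kapranov.
\newblock {\em Representable functors, Serre functors, and reconstructions}.
\newblock Izv. Akad. Nauk SSSR Ser. Mat. 53 (1989), no. 6, 1183--1205.

\bibitem{FGPPP}
X. Fang, M. Gorsky, Y. Palu, P.-G. Plamondon, M. Pressland.
\newblock {\em Extriangulated ideal quotients, with applications to cluster theory and gentle algebras}.
\newblock arXiv:2308.05524.

\bibitem{HP}
J.-W. He, J. Pan.
\newblock {\em Auslander-Reiten-Serre duality revisited}.
\newblock arXiv:2608.29584.

\bibitem{HLN}
M. Herschend, Y. Liu, H. Nakaoka.
\newblock {\em $n$-exangulated categories (I): definitions and fundamental properties}.
\newblock J. Algebra 570 (2021) 531--586.

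\bibitem{H}
A. Hubery.
\newblock {\em The invariance of the Auslander-Reiten formula for hereditary algebras}.
\newblock arXiv:2602.16332.

\bibitem{INP}
O. Iyama, H. Nakaoka, Y. Palu.
\newblock {\em Auslander-Reiten theory in extriangulated categories}.
\newblock Trans. Amer. Math. Soc. Ser. B 11 (2024) 248--305.

\bibitem{Kr}
H. Krause.
\newblock {\em Auslander-Reiten duality for Grothendieck abelian categories}.
\newblock Trans. Amer. Math. Soc. 371 (2019) 2455--2472.

\bibitem{LZ}
H. Lenzing, R. Zuazua.
\newblock {\em Auslander-Reiten duality for abelian categories}.
\newblock Bol. Soc. Mat. Mexicana (3) 10 (2004) 169--177.

\bibitem{MT}
A. Martsinkovsky, B. Torrecillas Jover.
\newblock {\em Stabilization of adjoint functors and Auslander-Reiten theory in Grothendieck categories, with applications to comodules}.
\newblock arXiv:2612.09969.

\bibitem{NOS}
H. Nakaoka, Y. Ogawa, A. Sakai.
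\newblock {\em Localization of extriangulated categories}.
\newblock J. Algebra 611 (2022) 341--398.

\bibitem{NP}
H. Nakaoka, Y. Palu.
\newblock {\em Extriangulated categories, Hovey twin cotorsion pairs and model structures}.
\newblock Cah. Topol. G\'eom. Diff\'er. Cat\'eg. 60 (2019), no. 2, 117--193.

\end{thebibliography}

\end{document}
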